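\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\CH}{\mathrm{CH}}
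\newcommand{\ol}{\overline}

\title[A Converse to the Quantum Borel--Weil Theorem]{A Converse to the Quantum Borel--Weil Theorem and the Noncommutative Deformations of Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of rank at least three, and let $q$ be either $1$ or not a root of unity. We show that every flat graded deformation of the multi-homogeneous coordinate ring of the full quantum flag manifold is a comodule algebra over a deformation of the quantum group, extended by the grading torus. No symmetry is assumed of the deformation, and the Hopf algebra is unique. The same holds for every Hopf algebra with an equivalent monoidal category of comodules. At $q=1$ we treat all flag manifolds $G/P$ of Picard number at least three. Their holomorphic Poisson structures are shown to correspond bijectively to the Lie bialgebra structures on $\g$, and every formal graded deformation of their coordinate rings is shown to be a Drinfeld twist. The statements on deformations are seen to fail for full flag manifolds of rank one and two.
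\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The noncommutative complex geometry of quantum flag manifolds has been built from the top down. One starts with a Drinfeld--Jimbo quantum group and looks for geometric structures covariant under it. The model result is Heckenberger and Kolb's deformation of the de Rham complex of the irreducible flag manifolds \cite{HK}. \'O Buachalla and Somberg \cite{OS} went beyond the irreducible case, using Lusztig's root vectors to build a Dolbeault complex for the $A$-series full quantum flag manifolds. Their Borel--Weil theorem identifies the holomorphic sections of the line modules with the simple modules of the quantum group. Taken together, these sections form the quantum multi-homogeneous coordinate ring. Later work has produced first-order calculi in other types \cite{Mat}, a de Rham complex in rank two \cite{COR}, and a classification of the reduced decompositions that give tangent spaces \cite{CHP}. In all of this, the quantum group is given in advance.

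A hope expressed in \cite{OS} is that the geometry of quantum flag manifolds will lead back to the quantum groups themselves. This suggests turning the construction around. Suppose that the algebra of holomorphic sections is deformed arbitrarily, with no symmetry assumed. Must there be a quantum group behind the result, and is it determined by the algebra?

This is a case of the classification problem for noncommutative deformations of a Fano manifold, for which few complete answers are known. They include the projective plane \cite{ATV}, projective three-space \cite{Pym}, and, at the level of Poisson structures, the Fano threefolds of Picard number one \cite{LPT}. For flag manifolds, it is well known that $r$-matrices give Poisson brackets which can be quantised by twisting, see for example \cite{DGM}. Ohn attached flag algebras to general quantum groups with classical representation theory \cite{Ohn}. Polyvector fields on flag manifolds, and closely related cohomology groups, have been computed in \cite{BS,HV,VX}. We know of no earlier result showing that these constructions exhaust the deformations.

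In this paper we show that they do, from rank three onwards. Our main result, Theorem \ref{thm:main}, says that every graded deformation of the coordinate ring of a full quantum flag manifold is covariant under a unique deformation of the quantum group. It holds in every Lie type, for $q=1$ and for every complex $q$ which is not a root of unity, and for all cocycle twists of the quantum group. Thus covariance, which is an axiom in the works above, is for these rings a theorem. It follows that a very general member of any irreducible algebraic family through such a ring has quantum group symmetry (Corollary \ref{cor:families}).

At the classical point we obtain explicit answers, for all flag manifolds $G/P$ of Picard number at least three. Theorem \ref{thm:poisson} identifies the holomorphic Poisson structures on $G/P$ with the Lie bialgebra structures on $\g$. So the work of Belavin and Drinfeld also classifies Poisson structures on an infinite family of Fano manifolds. Theorem \ref{thm:formal} then shows that every formal graded deformation of the coordinate ring is a Drinfeld twist.

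The reason behind all three theorems is simple. A non-zero dominant weight involves every simple root, while a Weyl group element of length two involves at most two. So the low-degree cohomology of a Borel subalgebra cannot see any non-trivial simple module. For $q\neq 1$ the group does not act on the Hochschild complex, and the main work is to build a double complex in which this observation can still be used. The order-by-order construction of twists follows Drinfeld \cite{Dr1}. In Lemma \ref{lem:H0} and Theorem \ref{thm:vanishing} we approximate Verma modules by simple modules and appeal to the Serre relations. We take this idea from Neshveyev and Tuset's work on invariant cocycles \cite{NT}, which builds on that of Kazhdan and Lusztig.

Our results are local on the moduli of graded algebras. We do not classify all algebras with the Hilbert series of a flag manifold, and we treat partial flag manifolds only at $q=1$.

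\subsection{Summary of the Paper}

In \S 2 we introduce the flag algebras, their deformations, and two cochain complexes.

In \S 3 we prove a vanishing theorem, which is where the rank assumption enters.

In \S 4 we compare the two complexes and deduce the main theorem.

In \S 5 we classify Poisson structures and formal deformations for partial flag manifolds.

In \S 6 we give examples in ranks one and two, and pose some problems.

An appendix collects the facts we need about modules over the Borel subalgebra.

\section{Preliminaries}

In this section we fix notation and set up the deformation problems. All vector spaces are over $\C$.

\subsection{Quantum Flag Algebras}

Let $\g$ be a simple Lie algebra of rank $n$, with simply connected group $G$, maximal torus $T$, weight lattice $\PP$, and root lattice $\QQ$. We write $\PP^+$ for the dominant weights and $\QQ^+$ for the sums of simple roots. Let $q\in\C^\times$ be either $1$ or not a root of unity, and put $U=U_q(\g)$, where $U_1(\g)=U(\g)$. By a $U$-module we mean a finite-dimensional module of type $1$. The simple ones are denoted by $V_\lambda$, with highest weight vectors $v_\lambda$.

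Let $\CC$ be the category of $U$-modules with a decomposition into submodules $X=\bigoplus_{\mu\in\PP}X^\mu$, such that the weights of $X^\mu$ lie in $\mu+\QQ$. We call $\mu$ the \emph{degree}. Morphisms preserve degrees, and degrees add under tensor products. This category is semisimple and rigid. Its simple objects are the modules $V_\nu\langle\mu\rangle$, that is, $V_\nu$ placed in a degree $\mu\in\nu+\QQ$. Its Hopf algebra of matrix coefficients is $\OO_q(\widehat G)$, where $\widehat G=(G\times T)/Z(G)$. The second factor only records the degree.

Consider the algebra in $\CC$
\[
R=\bigoplus_{\lambda\in\PP^+}R_\lambda,\qquad R_\lambda=V_\lambda\langle\lambda\rangle,
\]
whose product $m$ is the Cartan projection, normalised by $m(v_\lambda\otimes v_\mu)=v_{\lambda+\mu}$. We write $m^{(k)}:R^{\otimes k}\to R$ for the iterated product, with $m^{(0)}$ the unit. Formulae involving $R$ are to be read on each summand $R_\lambda$.

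For $q=1$ this is the ring of sections of all line bundles on the full flag manifold. For $\g=\mathfrak{sl}_{n+1}$ it is, after exchanging left and right, the algebra $\bigoplus_\lambda H^0_{\ol\partial}(\mathcal E_\lambda)$ of holomorphic sections given by the Borel--Weil theorem of \cite[\S 6]{OS}.

\begin{defn}
A \emph{quantum group of type $(\g,q)$} is a Hopf algebra $H$ together with a monoidal equivalence from $\CC$ to the category of finite-dimensional $H$-comodules. The image $R_H$ of $R$ is its \emph{flag algebra}.
\end{defn}

Examples are $\OO_q(\widehat G)$ and all its cocycle twists, such as the multiparameter quantum groups. Once $H$ is fixed, we regard objects of $\CC$ as $H$-comodules, and write $R$ for $R_H$.

\subsection{Graded and Covariant Deformations}

Let $A$ be a commutative Artinian local algebra with maximal ideal $\mm$ and residue field $\C$. A \emph{graded deformation} of $R$ is an associative, $A$-linear, degree-preserving product on $R\otimes A$ which reduces to $m$ modulo $\mm$. A \emph{deformation} of $H$ is an $A$-bialgebra structure on $H\otimes A$ which reduces to that of $H$. It is automatically a Hopf algebra.

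A \emph{covariant deformation} consists of a graded deformation $R_A$, a deformation $H_A$, and a degree-preserving coaction which lifts the given one and makes $R_A$ an $H_A$-comodule algebra. Isomorphisms of deformations must reduce to the identity modulo $\mm$, and must preserve the degree on $R_A$.

\subsection{The Hochschild and Davydov--Yetter Complexes}

Let $(\CH^\bullet,d)$ be the Hochschild complex of degree-preserving linear maps $R^{\otimes p}\to R$. Let $\DY^p$ be the space of families of linear endomorphisms $\theta_{X_1,\dots,X_p}$ of $X_1\otimes\dots\otimes X_p$ which are natural in $X_i\in\CC$. Its differential \cite{Dav,Yet} is
\begin{equation}\label{eqn:DY}
(\partial\theta)_{X_0,\dots,X_p}=\id\otimes\theta_{X_1,\dots,X_p}+\sum_{i=1}^p(-1)^i\theta_{\dots,X_{i-1}\otimes X_i,\dots}+(-1)^{p+1}\theta_{X_0,\dots,X_{p-1}}\otimes\id .
\end{equation}
A natural family is the same thing as an arbitrary choice of its components on representatives of the simple objects. We have a chain map
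\[
\varrho:\DY^\bullet\to\CH^\bullet,\qquad \theta\mapsto m^{(p)}\circ\theta_{R,\dots,R}.
\]

We call a cochain \emph{invariant} if all its components are morphisms in $\CC$. An invariant Hochschild cochain is a multiple of $m^{(p)}$ on each $R_{\lambda_1}\otimes\dots\otimes R_{\lambda_p}$. Hence $\varrho$ maps the invariant cochains \emph{onto} the invariant cochains. We denote the quotients by the invariant subcomplexes by $\ol{\DY}$ and $\ol{\CH}$. Both vanish in cohomological degree zero.

\section{A Vanishing Theorem}

In this section we attach a complex $C(V)$ to each object $V$ of degree zero, and compute its low-degree cohomology. The complex depends only on $\CC$, so we work with $U$-modules, using the notation of Appendix \ref{app}.

\subsection{The Complexes $C(V)$}

For $V\in\CC$ of degree zero, let $C^k(V)$ be the space of families of morphisms in $\CC$
\[
f_X:X\otimes R^{\otimes k}\to V\otimes X\otimes R
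\]
which are natural in $X$. Writing $m_i$ for the product of the $i$th and $(i+1)$th copies of $R$, the differential is
\begin{equation}\label{eqn:d}
(df)_X=(\id\otimes m)f_{X\otimes R}+\sum_{i=1}^k(-1)^if_X(\id\otimes m_i)+(-1)^{k+1}(\id\otimes m)(f_X\otimes\id_R).
\end{equation}

By Lemma \ref{lem:frob}, we can equally view $f_X$ as a $B$-module map $(X\otimes R^{\otimes k})^\flat\to V\otimes X^\flat$. The differential then becomes
\begin{equation}\label{eqn:dflat}
(df)_X=(\id\otimes\e)f_{X\otimes R}+\sum_{i=1}^k(-1)^if_X(\id\otimes m_i)+(-1)^{k+1}f_X(\id\otimes\e).
\end{equation}
In this form $C(V)$ makes sense for any $B$-module $V$. For the injective module $I(\gamma)$, it follows from \eqref{eqn:inj} that $L_\gamma:=C(I(\gamma))$ is the complex of natural families of \emph{linear} maps
\[
(X\otimes R^{\otimes k})^\flat\to X^\flat
\]
which lower weights by $\gamma$, again with differential \eqref{eqn:dflat}.

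\subsection{Injective Coefficients}

We now compute the cohomology of the complexes $L_\gamma$.

\begin{lem}\label{lem:exact}
It holds that $H^k(L_\gamma)=0$, for all $k>0$.
\end{lem}

\begin{proof}
Put $\OO=\OO_q(\widehat G)$. Sending $r\in R_\lambda$ to the matrix coefficient $x\mapsto\e(xr)$ of $R_\lambda$ defines an algebra map $R\to\OO$. By the Peter--Weyl decomposition, $\prod_\gamma L^k_\gamma$ is the linear dual of $\OO\otimes R^{\otimes k}$. Moreover, \eqref{eqn:dflat} is dual to the bar differential for the right $R$-module $\OO$ and the left $R$-module $\C$ defined by $\e$. So we must show that $\mathrm{Tor}^R_k(\OO,\C)=0$, for $k>0$.

Let $\OO_+$ be the Hopf algebra of matrix coefficients of the finite-dimensional $\PP$-graded $U^+$-modules, and let $\mathrm{res}:\OO\to\OO_+$ be restriction. The composite $R\to\OO_+$ is injective, since any non-zero vector of $V_\lambda$ can be raised to $v_\lambda$. It sends the $v_\lambda$ to invertible grouplike elements, which commute with weight vectors up to scalars. For fixed $\gamma$ and sufficiently dominant $\lambda$, the pairing $(x,r)\mapsto\e(xr)$ between $U^+_\gamma$ and $(V_\lambda)_{\lambda-\gamma}$ is perfect. Hence $\OO_+$ is the Ore localisation of $R$ at the elements $v_\lambda$. In particular, it is flat over $R$. Since its counit extends $\e$, we have
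\[
\mathrm{Tor}^R_k(\OO,\C)\cong\mathrm{Tor}^{\OO_+}_k(\OO\otimes_R\OO_+,\C).
\]

The coaction $(\id\otimes\mathrm{res})\Delta$ of $\OO_+$ on $\OO$ is an algebra map. It preserves $R$, where it agrees with the coproduct of $\OO_+$. Thus the diagonal coaction makes $\OO\otimes_R\OO_+$ a right Hopf module over $\OO_+$. By the fundamental theorem of Hopf modules it is free, and so the higher Tor groups vanish.
\end{proof}

\begin{lem}\label{lem:H0}
The cocycles in $L^0_\gamma$ correspond bijectively to families $(u_\delta)_{\delta\in\QQ}$ of elements of $U^-_{-\gamma}$, where $u_\delta$ acts on the vectors of weight $\delta$ in each $X^\flat$. In particular, $H^0(L_\gamma)=0$ unless $\gamma\in\QQ^+$.
\end{lem}

\begin{proof}
A natural family $u$ is a cocycle if and only if it commutes with the maps $\id\otimes\e$. By Lemma \ref{lem:frob}, this means that it commutes with all $B$-module maps $X^\flat\to Y^\flat$. Any family $(u_\delta)$ clearly does so.

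Conversely, let $u$ be a cocycle, and consider $M(\delta,\nu):=V_\nu\langle\nu-\delta\rangle^\flat$. This module is generated by a vector $v$ of weight $\delta$, subject only to the relations $F_i^{\langle\nu,\alpha_i^\vee\rangle+1}v=0$. So for $\nu$ sufficiently dominant, $u(v)=u_\delta v$ for a unique $u_\delta\in U^-_{-\gamma}$. The surjections $M(\delta,\nu+\lambda)\to M(\delta,\nu)$ show that $u_\delta$ does not depend on $\nu$. Finally, every vector of weight $\delta$ in any $X^\flat$ is the image of $v$ under a $B$-module map, once $\nu$ is sufficiently dominant.
\end{proof}

\subsection{Simple Coefficients}

We can now prove the main result of the section.

\begin{thm}\label{thm:vanishing}
\begin{enumerate}
\item If $V$ is a non-trivial simple object of degree zero, then $H^k(C(V))=0$, for all $k<n$.
\item For the unit object, $H^0(C(\C))=\C\,\id$ and $H^1(C(\C))=0$.
\end{enumerate}
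\end{thm}

\begin{proof}
1. Let $V=V_\nu\langle0\rangle$, and let $I^\bullet$ be the resolution \eqref{eqn:BGG}. By Lemma \ref{lem:kempf}, the complex $C^k(I^\bullet)$ is a resolution of $C^k(V)$, for each $k$. By Lemma \ref{lem:exact}, the complex $C(I^j)$ has cohomology only in degree zero, for each $j$. Hence $H^k(C(V))$ is a subquotient of
\[
H^0(C(I^k))=\bigoplus_{\ell(w)=k}H^0(L_{-w\cdot\nu^*}).
\]
By Lemma \ref{lem:H0}, a summand can be non-zero only if $-w\cdot\nu^*\in\QQ^+$. Now $\nu^*-w\cdot\nu^*$ involves only those simple roots whose reflections occur in $w$. On the other hand, since $\g$ is simple, the non-zero dominant weight $\nu^*$ has a positive coefficient at every simple root. So every simple reflection occurs in $w$, and $k\geq n$.

2. The complex $C(\C)$ consists of those elements of $L_0$ which commute with all the $F_i$. By Lemma \ref{lem:H0}, a cocycle in $L^0_0$ is a function $g$ on $\QQ$. It commutes with the $F_i$ if and only if it is constant. This gives the first claim.

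Let $f\in C^1(\C)$ be a cocycle. By Lemma \ref{lem:exact}, $f=du$ for some $u\in L^0_0$. All the maps occurring in \eqref{eqn:dflat} are $B$-module maps, so $d[F_i,u]=[F_i,f]=0$. By Lemma \ref{lem:H0}, the commutator $[F_i,u]$ acts on vectors of weight $\delta$ as $a_i(\delta)F_i$, for some scalar $a_i(\delta)$. We view $a$ as a function on the edges $\delta\to\delta-\alpha_i$ of the lattice $\QQ$.

For $i\neq j$, write the Serre relation as $\sum_sc_sF_i^sF_jF_i^{N-s}=0$. All the $c_s$ are non-zero, and up to a scalar this is the only linear relation between these monomials. Taking the commutator with $u$ on vectors of weight $\delta$, and using the uniqueness in Lemma \ref{lem:H0}, we get
\[
\sum_sc_sA_sF_i^sF_jF_i^{N-s}=0.
\]
Here $A_s$ is the sum of $a$ along the path from $\delta$ traced out by the $s$th monomial. Thus $A_s$ does not depend on $s$. Two consecutive paths differ by one square of the lattice, and every square arises in this way.

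It follows that $a_i(\delta)=g(\delta)-g(\delta-\alpha_i)$, for some function $g$ on $\QQ$. Then $u-g$ commutes with all the $F_i$, so it lies in $C^0(\C)$, and $d(u-g)=f$.
\end{proof}

\section{Deformations of the Full Quantum Flag Manifolds}

In this section we prove the main theorem. Throughout, $n\geq3$, and $H$ is a quantum group of type $(\g,q)$.

\subsection{A Comparison of the Two Complexes}

\begin{prop}\label{prop:compare}
The map $H^p(\ol{\DY})\to H^p(\ol{\CH})$ induced by $\varrho$ is bijective for $p\leq2$ and injective for $p=3$.
\end{prop}

\begin{proof}
For $j,k\geq0$, let $D^{j,k}$ be the space of families of degree-preserving linear maps
\[
X_1\otimes\dots\otimes X_j\otimes R^{\otimes k}\to X_1\otimes\dots\otimes X_j\otimes R
\]
which are natural in the $X_i$. Thus $D^{0,\bullet}=\CH^\bullet$. For $j\geq1$, define $d:D^{j,k}\to D^{j,k+1}$ by \eqref{eqn:d}, applied in the variable $X_j$. Define $\delta:D^{j,k}\to D^{j+1,k}$ by \eqref{eqn:DY} with its last term omitted. The two differentials commute, so we have a double complex, with total differential $\delta+(-1)^jd$. Let $\ol D$ be its quotient by the invariant cochains.

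\emph{The rows.} Setting $X_j=\C$ gives, up to sign, a contracting homotopy for $\delta$ which preserves invariance. Hence $\mathrm{Tot}\,\ol D$ is acyclic.

\emph{The columns.} Let $Y$ and $Y'$ be objects concentrated in the same degree. By semisimplicity we have an isomorphism
\[
\bigoplus_VV^*\otimes\Hom_\CC(Y,V\otimes Y')\to\Hom_\C(Y,Y'),\qquad\xi\otimes f\mapsto(\xi\otimes\id)f,
\]
where $V$ runs over the simple objects of degree zero. The sum is finite, and the term $V=\C$ is the invariant part. For $j\geq1$ write $W=X_1\otimes\dots\otimes X_{j-1}$, with the $X_i$ simple. Moving $W$ from source to target by duality, we obtain an isomorphism of complexes
\[
\ol D^{j,\bullet}\cong\prod_{X_1,\dots,X_{j-1}}\ \prod_{V\neq\C}V^*\otimes C(W^\vee\otimes V\otimes W).
\]
Theorem \ref{thm:vanishing} now gives three facts.
\begin{enumerate}
\item For every $j\geq1$, we have $H^1(\ol D^{j,\bullet})=0$.
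\item For $j=1$, where $W=\C$, we have $H^k(\ol D^{1,\bullet})=0$, for all $k\leq2$.
\item The map $\iota(\theta):=\theta\otimes\id_{X_j}$ identifies $\ol{\DY}^{j-1}$ with $H^0(\ol D^{j,\bullet})$.
\end{enumerate}
Since $\delta\iota=\iota\partial$, the image of $\iota$ is a subcomplex of $\mathrm{Tot}\,\ol D$. Let $E$ be the quotient, and let $\pi:E\to\ol{\CH}$ be the projection onto the column $j=0$. By (1), (2), and (3), the columns of $\ker\pi$ are exact in all positions with $j+k\leq3$. So $\ker\pi$ has no cohomology in degrees at most three. Hence $\pi$ is bijective on $H^p$ for $p\leq2$, and injective on $H^3$.

\emph{The map $\varrho$.} For $\theta\in\DY^p$ and $0\leq j\leq p$, define $\theta^{(j)}\in D^{j,p-j}$ by
\[
\theta^{(j)}_{X_1,\dots,X_j}=(\id\otimes m^{(p-j)})\,\theta_{X_1,\dots,X_j,R,\dots,R},
\]
and set $\theta^{(-1)}=0$. Splitting the sum \eqref{eqn:DY} after its first $j$ terms, we find that
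\begin{align*}
(\partial\theta)^{(j)}&=\delta\theta^{(j-1)}+(-1)^jd\theta^{(j)},\qquad\text{for }0\leq j\leq p,\\
(\partial\theta)^{(p+1)}&=\delta\theta^{(p)}+(-1)^{p+1}\iota(\theta).
\end{align*}
Thus $\kappa(\theta):=\sum_j\theta^{(j)}$ defines a chain map $\ol{\DY}\to E$. Since $\mathrm{Tot}\,\ol D$ is acyclic, the connecting map $H^p(E)\to H^p(\ol{\DY})$ is an isomorphism. By the second identity, it sends $[\kappa(\theta)]$ to $\pm[\theta]$. So $\kappa$ is a quasi-isomorphism. As $\pi\kappa=\varrho$, the proposition follows.
\end{proof}

\subsection{Twists}\label{subsec:twists}

For $J\in1+\DY^2\otimes\mm$, define $\Phi_J\in1+\DY^3\otimes\mm$ by
\[
J_{X,Y\otimes Z}(\id\otimes J_{Y,Z})=(\Phi_J)_{X,Y,Z}\,J_{X\otimes Y,Z}(J_{X,Y}\otimes\id).
\]
We call $J$ a \emph{twist} if $\Phi_J$ is invariant. Let $R_J$ denote $R\otimes A$ with the product $m_J:=m\circ J_{R,R}$. By naturality of $J$, its associator is
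\begin{equation}\label{eqn:assoc}
m_J(\id\otimes m_J)-m_J(m_J\otimes\id)=m^{(3)}(\Phi_J-1)\,J_{R\otimes R,R}(J_{R,R}\otimes\id).
\end{equation}
Comparing the five bracketings of four objects gives, for $\Phi=\Phi_J$,
\begin{equation}\label{eqn:pent}
\Phi_{X,Y,Z\otimes W}\,\Phi_{X\otimes Y,Z,W}=\mathrm{Ad}_{J_{X,Y\otimes Z\otimes W}}(\id\otimes\Phi)\ \Phi_{X,Y\otimes Z,W}\ \mathrm{Ad}_{J_{X\otimes Y\otimes Z,W}}(\Phi\otimes\id).
\end{equation}
For $u\in1+\DY^1\otimes\mm$, we put $J^u_{X,Y}:=u_{X\otimes Y}J_{X,Y}(u_X\otimes u_Y)^{-1}$.

Now let $I\subseteq\mm$ be an ideal with $I\mm=0$. Adding $\eta\in\DY^2\otimes I$ to $J$ adds $\partial\eta$ to $\Phi_J$, and adds $\varrho(\eta)$ to $m_J$. Moreover, $J^{1+\theta}=J-\partial\theta$, for $\theta\in\DY^1\otimes I$.

\begin{lem}\label{lem:twists}
A twist $J$ defines a deformation $H_J$ of $H$. If $m_J$ is associative, then $(H_J,R_J)$ is a covariant deformation, and up to isomorphism every covariant deformation is of this form. Moreover, $H_{cJ}=H_J$ for invariant $c\in1+\DY^2\otimes\mm$, and $u$ induces an isomorphism $(H_J,R_J)\to(H_{J^u},R_{J^u})$.
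\end{lem}

\begin{proof}
Keep the coalgebra $H\otimes A$. Define the product of matrix coefficients by declaring $J_{X,Y}$ to be a comodule isomorphism from the new tensor product of $X$ and $Y$ to the old one. This product is associative precisely when $\Phi_J$ is invariant. In that case $J_{\C,X}$ and $J_{X,\C}$ are invariant, so the unit is unchanged. By construction, $m_J$ is a comodule map.

Conversely, $H$ is a direct sum of matrix coalgebras. So its deformations as a coalgebra are trivial, as are those of its finite-dimensional comodules. Given a covariant deformation, we can therefore choose such isomorphisms $J_{X,Y}$, for simple $X$ and $Y$, and these form a twist. The product of $R_A$ is a comodule map, so it is a scalar multiple of $m_J$ on each $R_\lambda\otimes R_\mu$. These scalars can be absorbed into $J$. The last two claims follow from the definitions, with $u$ acting on $H\otimes A$ by conjugation.
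\end{proof}

\subsection{A Converse to the Borel--Weil Theorem}

\begin{thm}\label{thm:main}
Let $\g$ be simple of rank at least three, let $q$ be $1$ or not a root of unity, and let $H$ be a quantum group of type $(\g,q)$.
\begin{enumerate}
\item Every graded deformation $R_A$ of the flag algebra $R_H$ is part of a covariant deformation $(H_A,R_A)$.
\item Given two covariant deformations, every isomorphism $R_A\to R'_A$ is equivariant with respect to a unique isomorphism $H_A\to H'_A$.
\end{enumerate}
In other words, forgetting the Hopf algebra is an equivalence between the groupoids of covariant deformations and of graded deformations.
\end{thm}

\begin{proof}
We use induction on the length of $A$, the case $A=\C$ being trivial. Choose a non-zero ideal $I\subseteq\mm$ with $I\mm=0$.

1. Let $m'$ be the product of $R_A$. By induction we may assume that $m'=m_J+\beta$, where $\beta\in\CH^2\otimes I$ and $J$ is a twist modulo $I$. Write
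\[
\Phi_J=\Phi_0+\xi,\qquad\text{with }\Phi_0\text{ invariant and }\xi\in\DY^3\otimes I.
\]
The conjugations in \eqref{eqn:pent} fix the terms coming from $\Phi_0$, by naturality of $J$. They fix the terms coming from $\xi$, because $I\mm=0$. So \eqref{eqn:pent} says that $\partial\xi$ is, up to sign, the failure of the pentagon identity for $\Phi_0$. In particular, $\partial\xi$ is invariant, and $\xi$ defines a class in $H^3(\ol{\DY})\otimes I$.

Since $m'$ is associative, the associator of $m_J$ is $-d\beta$. As this has coefficients in $I$, equation \eqref{eqn:assoc} gives
\begin{equation}\label{eqn:beta}
m^{(3)}(\Phi_J-1)=-d\beta.
\end{equation}
Thus $\varrho(\xi)$ is a coboundary in $\ol{\CH}\otimes I$. By injectivity on $H^3$ in Proposition \ref{prop:compare}, there is an $\eta\in\DY^2\otimes I$ such that $\xi+\partial\eta$ is invariant. Replacing $J$ by $J+\eta$, and $\beta$ by $\beta-\varrho(\eta)$, we may assume that $J$ is a twist.

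Equation \eqref{eqn:beta} now shows that $d\beta$ is invariant. By surjectivity on $H^2$, we have $\beta=\varrho(\eta)+d\gamma$ modulo invariant cochains, for some $\eta$ and $\gamma$ with coefficients in $I$ and with $\partial\eta$ invariant. Adding an invariant cochain to $\eta$, we can make this an equality. Then $J+\eta$ is a twist, and $\id+\gamma$ is an isomorphism from $R_A$ to $R_{J+\eta}$. Lemma \ref{lem:twists} gives the claim.

2. By Lemma \ref{lem:twists}, it suffices to consider an isomorphism $\psi:R_J\to R_{J'}$, for two twists $J$ and $J'$. We show that
\[
\psi=u_R,\qquad J^u=cJ',
\]
for some $u$ and some invariant $c$. Conjugation by $u$ is then the required isomorphism of Hopf algebras.

By induction, such $u$ and $c$ exist modulo $I$. There we have $m\circ c_{R,R}=m$, and we lift $c$ to an invariant cochain with the same property. Lift $u$ arbitrarily, and replace $J$, $J'$, and $\psi$ by $J^u$, $cJ'$, and $\psi u_R^{-1}$. Now $\eta:=J'-J$ and $\gamma:=\psi-\id$ have coefficients in $I$. The cochain $\partial\eta$ is invariant, and multiplicativity of $\psi$ says that $\varrho(\eta)=-d\gamma$.

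By injectivity on $H^2$, there is a $\theta$ for which $\eta+\partial\theta$ is invariant. Making the same replacement with $u=1+\theta$, we may assume that $\eta$ is invariant. Then $d\gamma$ is invariant. By surjectivity on $H^1$, and after adding an invariant cochain, we have $\gamma=\varrho(\theta')$ with $\partial\theta'$ invariant. The elements $u=1+\theta'$ and $c=1-\partial\theta'-\eta$ are as required.

Finally, the objects $R_\lambda$ and their duals generate $\CC$ under tensor products and summands. So their matrix coefficients generate $H$, and hence $H_A$, as an algebra. This gives uniqueness.
\end{proof}

\begin{eg}
For $n\geq3$, consider the algebra of holomorphic sections of the line modules over the full quantum flag manifold $\OO_q(\mathrm F_{n+1})$ of \cite{OS}. Any graded deformation of this algebra is again a multiplicity-free sum of simple comodules of a Hopf algebra, and it determines that Hopf algebra.
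\end{eg}

\subsection{Algebraic Families}

We now pass from infinitesimal to complex parameters. A \emph{flat family} over a variety $S$ is a $\PP^+$-graded $\OO_S$-algebra whose homogeneous components are locally free of finite rank.

\begin{cor}\label{cor:families}
Let $\g$, $q$, and $H$ be as in Theorem \ref{thm:main}. Take a flat family over an irreducible complex variety $S$, one of whose fibres is $R_H$. Then for all $s$ outside a countable union of proper closed subsets of $S$, the fibre at $s$ is a comodule algebra over a cosemisimple Hopf algebra $H_s$. This Hopf algebra has the same fusion rules and dimensions of simple comodules as $H$, and the component of degree $\lambda$ of the fibre is the simple comodule corresponding to $R_\lambda$.
\end{cor}

\begin{proof}
We may assume that $S$ is affine. Let $\widehat A$ be the completed local ring at the given point. The proof of Theorem \ref{thm:main}(1) lifts a given twist and isomorphism from $A/I$ to $A$. Passing to the limit, we get a twist $J$ over $\widehat A$, and an isomorphism of the completed family with $R_J$.

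Let $\mathbb K$ be the fraction field of $\widehat A$ modulo a minimal prime. It contains the function field of $S$. Over $\mathbb K$, the Hopf algebra $H_J$ has coalgebra $H\otimes\mathbb K$, and the same fusion rules as $H$.

The family is defined over a variety $S_0$ over a countable algebraically closed field $k\subseteq\C$. The structure constants of $H_J$, of its coaction, and of the isomorphism lie in a countable field $\mathbb K_0$, with $k(S_0)\subseteq\mathbb K_0\subseteq\mathbb K$. Suppose that $s$ lies on no proper closed subset defined over $k$. Evaluation at $s$ then embeds $k(S_0)$ into $\C$, and this embedding extends to $\mathbb K_0$. Extending scalars along it gives $H_s$.
\end{proof}

\section{Poisson Structures and the Partial Flag Manifolds}

In this section we take $q=1$, where the deformations can be described explicitly and partial flag manifolds can be included.

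Let $P\subseteq G$ be a parabolic subgroup containing the negative Borel subgroup $B$, and let $\Sigma$ be the set of simple roots outside its Levi factor. The flag manifold $X=G/P$ has Picard number $|\Sigma|$. The quasi-affine variety $Y=G/[P,P]$ is a principal bundle over $X$ for the torus $Z=P/[P,P]$. The Lie algebra $\gh:=\g\oplus\z$ acts transitively on $Y$. Its stabiliser is a copy of $\p$, embedded, up to sign, as the graph of $\p\to\z$.

We identify $P$-modules with homogeneous vector bundles over $X$. For $\fa=\g$ or $\fa=\gh$, put $\TT_\fa:=\fa/\p$. Sections of $\Lambda^k\TT_\g$ are polyvector fields on $X$, and sections of $\Lambda^k\TT_{\gh}$ are $Z$-invariant polyvector fields on $Y$. We fix a generator $\varphi$ of the line $(\Lambda^3\g)^G$.

\subsection{Polyvector Fields}

We begin with the classical counterpart of Theorem \ref{thm:vanishing}(1).

\begin{lem}\label{lem:trivial}
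For $j<|\Sigma|$ and any $k$, the group $G$ acts trivially on $H^j(X,S^k\p)$.
\end{lem}

\begin{proof}
We may compute on $G/B$, where the bundle is filtered by line bundles. By Bott's theorem \cite{Bott}, if $V_\nu$ occurs in $H^j$, then $w\cdot\nu$ is a weight of $S^k\p$, for some $w$ of length $j$. Such a weight has non-positive coefficients at the roots in $\Sigma$. If $\nu\neq0$, then all coefficients of $\nu$ are positive. So $w$ involves the reflection of every root in $\Sigma$, and $j\geq|\Sigma|$.
\end{proof}

\begin{prop}\label{prop:poly}
Assume that $|\Sigma|\geq3$. Then $H^1(X,\TT_\fa)=0$. Moreover, the natural map $\Lambda^k\fa\to H^0(X,\Lambda^k\TT_\fa)$ is bijective for $k\leq2$, and has kernel $\C\varphi$ for $k=3$.
\end{prop}

\begin{proof}
We use the Koszul resolutions
\begin{equation}\label{eqn:koszul}
0\to S^k\p\to S^{k-1}\p\otimes\fa\to\dots\to\p\otimes\Lambda^{k-1}\fa\to\Lambda^k\fa\to\Lambda^k\TT_\fa\to0,
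\end{equation}
in which each $\Lambda^i\fa$ is a trivial bundle. First take $\fa=\g$. For $k=1,2$, neither $\Lambda^k\g$ nor $H^0(X,\Lambda^k\TT_\g)$ has non-zero $G$-invariants. For the latter, this is because $\Lambda^k(\g/\p)$ has no zero weight.

For $k=1$ we have the exact sequence
\[
0\to H^0(X,\p)\to\g\to H^0(X,\TT_\g)\to H^1(X,\p)\to0.
\]
By Lemma \ref{lem:trivial} the outer terms are trivial modules, so they vanish. Also $H^2(X,\p)=H^1(X,\TT_\g)=0$, by the rigidity of flag manifolds \cite{Bott}. Consequently, for $k=2$ we have the exact sequence
\begin{equation}\label{eqn:biv}
0\to H^1(X,S^2\p)\to\Lambda^2\g\to H^0(X,\Lambda^2\TT_\g)\to H^2(X,S^2\p)\to0,
\end{equation}
whose outer terms vanish for the same reason.

Now let $\fa$ be either algebra. Then $H^1(X,\TT_\fa)=H^2(X,\p)=0$. By \eqref{eqn:koszul}, the kernel of our map is filtered by subquotients of the spaces $H^{j-1}(X,S^j\p)\otimes\Lambda^{k-j}\fa$, for $1\leq j\leq k$. Its cokernel is filtered by subquotients of the spaces $H^j(X,S^j\p)\otimes\Lambda^{k-j}\fa$. This gives bijectivity for $k\leq2$.

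For $k=3$, the kernel is a subquotient of the trivial module $H^2(X,S^3\p)$. It therefore lies in $(\Lambda^3\fa)^G$, which is $\C\varphi$ or $\C\varphi\oplus\Lambda^3\z$. Every term of $\varphi$, written in a root basis, contains a negative root vector, so $\varphi$ maps to zero. Finally, $\Lambda^3\z$ injects, since $\z\cap\p=0$ in $\gh$.
\end{proof}

\subsection{The Classification of Poisson Structures}

For $r\in\Lambda^2\g$, let $\pi_r$ be the induced bivector field on $X$. Recall that the Lie bialgebra structures on $\g$ are the coboundaries of those $r$ whose Schouten square $[r,r]$ is invariant, and that $r$ is determined by its coboundary.

\begin{thm}\label{thm:poisson}
Let $X=G/P$ have Picard number at least three. Then $r\mapsto\pi_r$ is a bijection from the Lie bialgebra structures on $\g$ to the holomorphic Poisson structures on $X$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:poly}, every holomorphic bivector field is $\pi_r$ for a unique $r$. Its Schouten square is, up to sign, the image of $[r,r]$. By the same proposition, this vanishes if and only if $[r,r]\in\C\varphi$.
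\end{proof}

The solutions with $[r,r]\neq0$ were listed by Belavin and Drinfeld \cite{BD}. Those with $[r,r]=0$ correspond to subalgebras of $\g$ endowed with a non-degenerate $2$-cocycle. In particular, the Poisson structures on $G/P$ are the same for all $P$ of Picard number at least three.

\subsection{Formal Deformations}

Let $R_\Sigma=\OO(Y)$ be the ring of sections of all line bundles on $X$, graded by the characters of $Z$. Its components are simple $\g$-modules, and its product is the Cartan projection.

We use two results of Drinfeld. First, the complex $U(\gh)^{\otimes\bullet}$, with differential \eqref{eqn:DY}, has cohomology $\Lambda^\bullet\gh$, represented by the antisymmetric tensors \cite[\S 2]{Dr1}. Second, there exist even associators \cite[\S 5]{Dr2}. Such an associator gives a $\g$-invariant solution of the pentagon identity
\[
\Phi(s)=1+s\varphi+\dots\in U(\g)^{\otimes3}[[s]].
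\]
It is the exponential of a Lie series, without linear term, in the Casimir tensors $t_{12}$ and $t_{23}$. Since $m^{(3)}t_{12}$ and $m^{(3)}t_{23}$ are multiples of $m^{(3)}$ on each product of components, we have $m^{(3)}\Phi(s)=m^{(3)}$. The formulae of \S\ref{subsec:twists} hold with $U(\gh)^{\otimes p}$ in place of $\DY^p$.

\begin{thm}\label{thm:formal}
Let $X=G/P$ have Picard number at least three. Every graded deformation of $R_\Sigma$ is isomorphic to $(R_\Sigma\otimes A,\,m\circ J)$, for some $J\in1+U(\gh)^{\otimes2}\otimes\mm$ and $s\in\mm$ satisfying $\Phi_J=\Phi(s)$. In particular, it is a module algebra over $U(\gh)\otimes A$ with the coproduct $J^{-1}\Delta(-)J$. The same holds over $\C[[\hbar]]$.
\end{thm}

\begin{proof}
We argue by induction as before. Write the product as $m_J+\beta$, with $\Phi_J=\Phi(s)+\xi$, where $\beta$ and $\xi$ have coefficients in $I$. Since $\Phi(s)$ satisfies the pentagon identity, \eqref{eqn:pent} gives $\partial\xi=0$. After changing $J$, we may assume that $\xi\in\Lambda^3\gh\otimes I$.

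By \eqref{eqn:beta} we have $\varrho(\xi)=-d\beta$. The antisymmetrisation of a Hochschild coboundary of a commutative algebra is zero. Hence $\xi$ induces the zero trivector field on $Y$. By Proposition \ref{prop:poly}, $\xi=c\varphi$ with $c\in I$. Replacing $s$ by $s+c$, we get $\xi=0$, and so $d\beta=0$.

The antisymmetric part of the cocycle $\beta$ is a degree-preserving biderivation of $\OO(Y)$. By Proposition \ref{prop:poly}, it equals $\varrho(r)$ for some $r\in\Lambda^2\gh\otimes I$. Replacing $J$ by $J+r$ does not change $\Phi_J$, so we may assume that $\beta$ is symmetric.

Each component of $\beta$, with respect to a basis of $I$, now defines a commutative graded first-order deformation of $R_\Sigma$. Its restriction to the open subscheme $Y\subseteq\mathrm{Spec}\,R_\Sigma$ is $Z$-equivariantly trivial, because
\[
H^1(Y,T_Y)^Z=H^1(X,\TT_{\gh})=0.
\]
Since $R_\Sigma=\OO(Y)$, taking global sections trivialises the deformation itself. Thus $\beta$ is the coboundary of a degree-preserving map, which completes the induction. Each step lifts the previous one, so the statement over $\C[[\hbar]]$ follows by passing to the limit.
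\end{proof}

\section{Outside the Higher Rank Setting}

In this section we show that the rank assumption cannot be dropped, and list some open questions.

\subsection{Some Low Rank Examples}

Both examples are at $q=1$ and over the dual numbers $A=\C[t]/(t^2)$.

\begin{eg}
For $\g=\mathfrak{sl}_2$ we have $R=\C[x,y]$ and $\gh=\mathfrak{gl}_2$. The space $\Lambda^2\gh$ has dimension six, while the degree-preserving biderivations of $R$ form a space of dimension three. A non-zero $r$ in the kernel gives a twist $J=1+tr$ with $m_J=m$. Since $r$ is not invariant, $H_J$ is noncommutative. Thus the uniqueness statement of Theorem \ref{thm:main} fails.
\end{eg}

\begin{eg}
Let $\g=\mathfrak{so}_5$ and $P=B$, with $\alpha_1$ the long simple root. Let $V_\nu$ be the five-dimensional module. The only weight of $S^2\mathfrak b$ of the form $w\cdot\nu$ is $-2\alpha_1=s_1s_2\cdot\nu$, and it has multiplicity one. So $V_\nu$ occurs in $H^2(X,S^2\mathfrak b)$.

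Here $H^0(X,\TT_\g)=\g$, so \eqref{eqn:biv} remains exact, also with $\gh$ in place of $\g$. We obtain degree-preserving biderivations of $R$ of type $V_\nu$, and hence graded first-order deformations. On the other hand, the bracket defined by a first-order twist is the sum of an invariant bracket and one coming from $\Lambda^2\gh$, and $\Lambda^2\gh$ does not contain $V_\nu$. Thus the existence statements of Theorems \ref{thm:main} and \ref{thm:formal} fail.
\end{eg}

\subsection{Some Problems}

The proofs of Theorems \ref{thm:poisson} and \ref{thm:formal} use only the conclusion of Proposition \ref{prop:poly}.

\begin{prob}
Determine the flag manifolds of Picard number one or two for which that conclusion holds, and classify the Poisson structures on the others.
\end{prob}

\begin{prob}
Extend Theorem \ref{thm:main} to the partial quantum flag manifolds and to roots of unity.
\end{prob}

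\begin{prob}
Find homological conditions on a graded algebra with the Hilbert series of $R$ which force it to be the flag algebra of a quantum group.
\end{prob}

\appendix

\section{Modules over the Borel Subalgebra}\label{app}

In this appendix we recall some standard facts. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. A \emph{$B$-module} is a $\PP$-graded vector space with a locally finite action of $U^-$, in which $F_i$ lowers weights by $\alpha_i$. Tensor products are formed using the coproduct of $U$. We write $\C_\mu$ for the one-dimensional $B$-module of weight $\mu$. For $X\in\CC$ we put
\[
X^\flat:=\bigoplus_\mu X^\mu\otimes\C_{-\mu},
\]
a $B$-module with weights in $\QQ$. Let $\e:R\to\C$ be the algebra map which takes the coefficient of $v_\lambda$ on each $R_\lambda$. It gives $B$-module maps $\id\otimes\e:(Y\otimes R_\lambda)^\flat\to Y^\flat$.

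\begin{lem}\label{lem:frob}
For $X,Y\in\CC$, composition with $\id\otimes\e$ is a bijection from $\Hom_\CC(X,Y\otimes R)$ to $\Hom_B(X^\flat,Y^\flat)$.
\end{lem}

\begin{proof}
By duality and semisimplicity, this reduces to the fact that $\Hom_B(V_\nu,\C_\lambda)$ is spanned by $\e$ if $\lambda=\nu$, and is zero otherwise.
\end{proof}

Let $I(\gamma)$ be the graded dual of the Verma module of highest weight $-\gamma$. Verma modules are free over $U^-$, so $\Hom_B(M,I(\gamma))=(M_\gamma)^*$, and $I(\gamma)$ is injective. By duality, for finite-dimensional $N$ we have a natural isomorphism
\begin{equation}\label{eqn:inj}
\Hom_B(M,I(\gamma)\otimes N)\cong\prod_\delta\Hom_\C(M_\delta,N_{\delta-\gamma}).
\end{equation}

Write $\nu^*=-w_0\nu$ and $w\cdot\mu=w(\mu+\rho)-\rho$. The Bernstein--Gelfand--Gelfand resolution of $V_{\nu^*}$ has as its $j$th term the sum of the Verma modules of highest weights $w\cdot\nu^*$, for $\ell(w)=j$. For $q$ not a root of unity, see \cite{HKBGG}. Its graded dual is an injective resolution
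\begin{equation}\label{eqn:BGG}
0\to V_\nu\to I^0\to I^1\to\cdots,\qquad I^j=\bigoplus_{\ell(w)=j}I(-w\cdot\nu^*).
\end{equation}

\begin{lem}\label{lem:kempf}
For $U$-modules $Y$ and $Y'$, and $\lambda\in\PP^+$, it holds that $\mathrm{Ext}^j_B(Y\otimes\C_{-\lambda},Y')=0$, for all $j>0$.
\end{lem}

\begin{proof}
By duality and semisimplicity we may take $Y=\C$ and $Y'=V_\nu$. Then $\Hom_B(\C_{-\lambda},I^j)=0$ for $j>0$, since $w\cdot\nu^*$ is dominant only for $w=1$.
\end{proof}

\end{document}
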